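\documentclass[a4paper,reqno,11pt]{article}
\usepackage[hmargin=2.2cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumerate}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Op}{\mathsf{Op}_c}
\newcommand{\tq}[1]{\bigl\lbrace #1\bigr\rbrace_{\! q}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of quasimodularity for the quantum KdV hierarchy}
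\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Ittersum and Ruzza~\cite{IR} proved that the $q$-traces of the quantum Korteweg--de Vries (KdV) Hamiltonians, and more generally of the quantum Intermediate Long Wave Hamiltonians, are quasimodular forms of homogeneous weight.
We give a short proof of this theorem and of their quasimodularity criterion, starting from the recursion of Buryak and Rossi~\cite{BR}.
On exponentials of linear differential polynomials, the trace is a Gaussian and the quantum commutator is a residue with kernel $1/(4\sin^2(z/2))$.
The change of variables of~\cite{IR} turns this kernel into $1/z^2$, which makes homogeneity evident.
No quadratic identity among Bernoulli numbers or Eisenstein series is needed.
\end{abstract}

\section{Introduction}

\subsection{Quantized differential polynomials and their \texorpdfstring{$q$}{q}-series.}

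Write $\Lambda:=\Q[p_1,p_2,\dots]$, and let $\Lambda_d$ be its part of degree $d$, where $\deg p_n=n$.
An operator $G$ that preserves the degree has a normalized trace
\begin{equation}
\tq{G}:=\prod_{n\geq1}(1-q^n)\,\sum_{d\geq 0}q^d\,\tr_{\Lambda_d}G .
\end{equation}
The operators of interest come from the ring $\Q[\uu]:=\Q[u_0,u_1,\dots]$ of differential polynomials, which carries the derivation $\pa_x:=\sum_{a\geq0}u_{a+1}\,\pa/\pa u_a$.
For a parameter $c$ and $n\geq1$, put
\[
\widehat\omega_n:=p_n,\qquad \widehat\omega_0:=c,\qquad \widehat\omega_{-n}:=n\frac{\pa}{\pa p_n},\qquad
\widehat v_a(x):=\sum_{\ell\in\Z}(\ii\ell)^a\,\widehat\omega_\ell\,\e^{\ii\ell x}.
\]
The quantization of $g\in\Q[\uu]$ is the operator
\begin{equation}
\Op(g):=\int_0^{2\pi}{:}\,g\bigl(\widehat v_0(x),\widehat v_1(x),\dots\bigr)\,{:}\ \frac{\dd x}{2\pi}
\end{equation}
on $\Lambda\otimes\Q(\ii)$, where the colons move all derivatives $\pa/\pa p_n$ to the right.

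Let $\wt M=\bigoplus_k\wt M_k$ be the graded ring of quasimodular forms for $\mathrm{SL}_2(\Z)$ with rational coefficients, and let $B_k$ denote the Bernoulli numbers.
We use the classical fact \cite{Zagier} that
\begin{equation}\label{eq:Eis}
\G_k:=-\frac{B_k}{2k}+\sum_{n\geq1}\frac{n^{k-1}q^n}{1-q^n}\ \in\ \wt M_k\qquad(k\geq2\text{ even}).
\end{equation}
Throughout, $u_a$ has \emph{weight} $a+1$, the parameter $c$ has weight $1$, and the parameters $\epsilon,\mu$ introduced below have weight $-1$.
A power series is homogeneous of weight $w$ if each of its terms is, and a subscript $w$ on a ring selects such elements.

\subsection{Quantum KdV and Intermediate Long Wave hierarchies.}

Using the Double Ramification cycle, Buryak and Rossi~\cite{BR} constructed densities $g_k^{\sf ILW}\in\Q[\uu][\![\epsilon,\mu]\!]$, $k\geq-2$, whose quantizations commute.
They form the quantum \emph{Intermediate Long Wave} (ILW) hierarchy, which we recall in Section~\ref{sec:BR}.
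The densities $g_k^{\sf KdV}:=g_k^{\sf ILW}|_{\mu=0}$ form the quantum \emph{Korteweg--de Vries} hierarchy.
At $\epsilon=\mu=0$, Dubrovin~\cite{Dubrovin} found that the eigenvalues are shifted symmetric functions, so the traces are quasimodular by the theorem of Bloch and Okounkov~\cite{BO}.
The main result of van Ittersum and Ruzza extends this to all $\epsilon$ and $\mu$.

\begin{framed}
\begin{theorem}[{\cite[Theorems 1.2 and 3.8]{IR}}]\label{thm:main}
For every $k\geq-2$,
\[
\tq{\Op(g_k^{\sf KdV})}\in\wt M[c,\epsilon]_{k+2},\qquad\qquad
\tq{\Op(g_k^{\sf ILW})}\in\wt M[c,\epsilon][\![\mu]\!]_{k+2}.
\]
\end{theorem}
\end{framed}

In~\cite{IR} the second ring is written $\wt M[c,\epsilon,\mu]$. A completion has to be understood there, since the trace is an infinite series in $\mu$ already for $k=1$.
The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{Two homogeneity statements.}

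Following~\cite{IR}, consider the invertible operator on $\Q[\uu]$
\begin{equation}\label{eq:B}
\B:=\exp\biggl(-\frac12\sum_{\substack{a,b\geq0\\ a+b\text{ even}}}(-1)^{\frac{a-b}2}\,\frac{B_{a+b+2}}{a+b+2}\,\frac{\pa^2}{\pa u_a\,\pa u_b}\biggr).
\end{equation}
Theorem~\ref{thm:main} holds because $\B$ makes both the trace and the quantum commutator homogeneous.
For the trace, this is the criterion of~\cite{IR}, which we also reprove.

\begin{framed}
\begin{theorem}[{\cite[Theorem 1.3]{IR}}]\label{thm:trace}\mbox{}
\begin{enumerate}[\upshape(i)]\itemsep0pt
\item The series $\tq{\Op(g)}$ lies in $\wt M[c]$ for all $g\in\Q[\uu]$.
\item It vanishes if $g=u_{a_1}\cdots u_{a_n}$ with $a_1+\dots+a_n$ odd.
\item If $g\in\Q[\uu]_w$, then $\tq{\Op(\B g)}\in\wt M[c]_w$.
\end{enumerate}
\end{theorem}
\end{framed}

For the commutator $[f,\overline g]$ of Buryak and Rossi, defined in~\eqref{eq:comm} below, the statement is as follows.

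\begin{framed}
\begin{theorem}\label{thm:comm}
If $f\in\Q[\uu]_w$ and $g\in\Q[\uu]_{w'}$, then $\B^{-1}\bigl[\B f,\overline{\B g}\bigr]\in\Q[\uu]_{w+w'-1}$.
\end{theorem}
\end{framed}

\paragraph{Comparison with the original proof.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{IR}.
The operator $\B$, and the plan of showing through the recursion that $\B^{-1}g_k^{\sf ILW}$ is homogeneous, are taken from there.
We replace the two computations that make up most of that proof.

First, \cite{IR} obtains Theorem~\ref{thm:trace} by enumerating pairings and applying the induced product of functions on partitions from~\cite{I}. Here it comes from summing one series in one variable.

Second, \cite[Lemmas 3.2, 3.4 and 3.5]{IR} expands the commutator with the first ILW Hamiltonian in Bernoulli numbers and commutes $\B$ past each of its parts.
This leaves third-order operators, whose cancellation is deduced from Skoruppa's identities for products of Eisenstein series~\cite{Skoruppa}.
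Here all of this is replaced by Theorem~\ref{thm:comm}, which holds for every Hamiltonian and follows by subtracting from a Laurent series its regular part.

\paragraph{Origin of the ideas.}
Our tools are elementary forms of standard facts about the free boson, although no result on vertex algebras is used.
Computing on exponentials is Wick's theorem, and it is well known that the commutator with a zero mode is the residue of an operator product; see for instance~\cite{Dijkgraaf}.
The effect of $\B$ on the kernel is an instance of the change of coordinate between cylinder and plane used by Zhu~\cite{Zhu}.
Trace formulas of the type~\eqref{eq:traceB} go back to Dong, Mason and Nagatomo~\cite{DMN} and to Mason and Tuite~\cite{MT}; see~\cite{HM} for a recent application of such formulas to Hilbert schemes.
The homogeneous bracket in Theorem~\ref{thm:comm} is, up to normalization, the one that Wang~\cite{Wang} derived from the Heisenberg vertex algebra in his quantization of the dispersionless KdV hierarchy.
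Our contribution is to apply these ideas directly to the Buryak--Rossi recursion.

\subsection*{Outline of the paper.}
Section~\ref{sec:exp} introduces the exponentials and proves Theorem~\ref{thm:trace}.
Section~\ref{sec:hier} states the results of~\cite{BR} that we need and proves Theorems~\ref{thm:comm} and~\ref{thm:main}.
Appendix~\ref{app} lists the first examples.

\section{Exponentials and quasimodular forms}\label{sec:exp}

\subsection{Generating series}

For a polynomial $s(\xi)=\sum_a s_a\xi^a$ of arbitrary degree with indeterminate coefficients, put
\[
E(s):=\exp\Bigl(\sum\nolimits_a s_au_a\Bigr).
\]
This is a power series in the $s_a$, and the coefficient of $s_{a_1}\cdots s_{a_n}$ is a nonzero multiple of $u_{a_1}\cdots u_{a_n}$.
A linear map on $\Q[\uu]$, applied coefficientwise, is therefore determined by its values on $E(s)$.
Let $t(\xi)$ be a second such polynomial and $z$ a formal variable. Since $\e^{z\pa_x}$ is a ring homomorphism, we have
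\begin{equation}\label{eq:rules}
\frac{\pa E(s)}{\pa u_a}=s_aE(s),\qquad E(s)E(t)=E(s+t),\qquad \e^{z\pa_x}E(s)=E(\e^{z\xi}s),
\end{equation}
where the last expression is expanded in powers of $z$.

For a Laurent series $\phi(z)$ we abbreviate
\[
\phi_{s,t}(z):=s(\pa_z)\,t(-\pa_z)\,\phi(z)=\sum_{a,b}(-1)^b\,s_a\,t_b\,\phi^{(a+b)}(z).
\]
We need this for the following kernel $\kappa$ and its regular part $\beta$:
\begin{equation}\label{eq:kappa}
\kappa(z):=\frac1{4\sin^2(z/2)}=\frac1{z^2}+\beta(z),\qquad
\beta(z)=\sum_{m\geq0\text{ even}}(-1)^{\frac m2}\,\frac{B_{m+2}}{m+2}\,\frac{z^m}{m!}.
\end{equation}
This expansion is the derivative of the usual expansion of $-\frac12\cot\frac z2$. The bilinear form
\[
\langle s,t\rangle:=\beta_{s,t}(0)=\sum_{a+b\text{ even}}(-1)^{\frac{a-b}2}\,\frac{B_{a+b+2}}{a+b+2}\,s_at_b
\]
is symmetric and has the same coefficients as the exponent in~\eqref{eq:B}. By the first rule in~\eqref{eq:rules},
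\begin{equation}\label{eq:BE}
\B^{\pm1}E(s)=\exp\bigl(\mp\tfrac12\langle s,s\rangle\bigr)\,E(s).
\end{equation}

\begin{lemma}\label{lem:shift}
We have
\begin{equation}\label{eq:shift}
\B^{-1}E(\e^{z\xi}s+t)=\exp\bigl(\tfrac12\langle s,s\rangle+\tfrac12\langle t,t\rangle+\beta_{s,t}(z)\bigr)\,E(\e^{z\xi}s+t).
\end{equation}
In particular, $\B$ commutes with $\pa_x$.
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
\langle \e^{z\xi}s,\e^{z'\xi}t\rangle=\e^{(z-z')\pa_y}\beta_{s,t}(y)\big|_{y=0}=\beta_{s,t}(z-z').
\]
Hence $\langle\e^{z\xi}s,\e^{z\xi}s\rangle=\langle s,s\rangle$ and $\langle\e^{z\xi}s,t\rangle=\beta_{s,t}(z)$.
Now apply~\eqref{eq:BE} with $\e^{z\xi}s+t$ in place of $s$.
For $t=0$, formula~\eqref{eq:shift} says that $\B^{-1}$ commutes with $\e^{z\pa_x}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trace}}

By the definition of normal ordering,
\[
\Op(E(s))=\e^{cs_0}\int_0^{2\pi}\prod_{n\geq1}\e^{\alpha_np_n}\,\e^{\alpha'_n\pa/\pa p_n}\,\frac{\dd x}{2\pi},\qquad
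\alpha_n=s(\ii n)\,\e^{\ii nx},\quad \alpha_n'=n\,s(-\ii n)\,\e^{-\ii nx}.
\]
In the monomial basis of $\Lambda$, the graded trace of the integrand is a product over $n$ of traces in one variable.
The operator $\e^{\alpha p}\e^{\alpha'\pa/\pa p}$ sends $p^r$ to $\e^{\alpha p}(p+\alpha')^r$, in which the coefficient of $p^r$ is $\sum_j\binom rj(\alpha\alpha')^j/j!$. Moreover,
\[
\sum_{r\geq0}y^r\sum_{j\geq0}\binom rj\frac{(\alpha\alpha')^j}{j!}
=\sum_{j\geq0}\frac{(\alpha\alpha')^j}{j!}\,\frac{y^j}{(1-y)^{j+1}}
=\frac1{1-y}\exp\Bigl(\frac{\alpha\alpha'y}{1-y}\Bigr).
\]
Take $y=q^n$ in the $n$th factor. Since $\alpha_n\alpha'_n$ does not depend on $x$, we get
\begin{equation}\label{eq:trace}
\tq{\Op(E(s))}=\exp\Bigl(cs_0+\sum_{n\geq1}\frac{nq^n}{1-q^n}\,s(\ii n)\,s(-\ii n)\Bigr).
\end{equation}
The right side is unchanged by $s_a\mapsto(-1)^as_a$, which proves~(ii).

Next, $s(\ii n)s(-\ii n)=\sum_{a+b\text{ even}}(-1)^{\frac{a-b}2}n^{a+b}s_as_b$.
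By~\eqref{eq:BE}, inserting $\B$ adds $-\frac12\langle s,s\rangle$ to the exponent in~\eqref{eq:trace}, and this supplies exactly the constant terms in~\eqref{eq:Eis}:
\begin{equation}\label{eq:traceB}
\tq{\Op(\B E(s))}=\exp\Bigl(cs_0+\sum_{a+b\text{ even}}(-1)^{\frac{a-b}2}\,\G_{a+b+2}\,s_as_b\Bigr).
\end{equation}
Give $s_a$ the weight $-a-1$. Then $E(s)$ and the right side of~\eqref{eq:traceB} both have weight $0$, and comparing coefficients proves~(iii).
Part~(i) follows because $\B$ is invertible. \qed

\begin{remark}
Let $\mathfrak d$ be the derivation of $\wt M$ that kills modular forms and sends $\G_2$ to $-\frac12$.
Both $-2\mathfrak d$ and $\pa^2/\pa c^2$ multiply~\eqref{eq:traceB} by $s_0^2$, so they agree on every $\tq{\Op(g)}$.
This is the holomorphic anomaly equation of~\cite{IR}.
\end{remark}

\section{Application to quantum integrable hierarchies}\label{sec:hier}

\subsection{The Buryak--Rossi recursion}\label{sec:BR}

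We write $|\boldsymbol\ell|$ for the sum of the entries of a vector $\boldsymbol\ell$.
For $\boldsymbol\ell\in\Z_{\geq1}^n$, let $\wt P_{\boldsymbol\ell}(y)$ be the polynomial whose values at positive integers $y$ are
\[
\wt P_{\boldsymbol\ell}(y)=\sum_{\substack{r_1,\dots,r_n\geq0\\ r_1+\dots+r_n=y}}r_1^{\ell_1}\cdots r_n^{\ell_n}.
\]
The polynomial $P_{\boldsymbol\ell}(y)$ is obtained from it by multiplying the coefficient of $y^j$ by $\ii^{\,|\boldsymbol\ell|+n-1-j}$ if this exponent is even, and by $0$ otherwise.
The quantum commutator \cite[Equation~2.2]{BR} is
\begin{equation}\label{eq:comm}
[f,\overline g]:=\sum_{n\geq1}\frac{(-1)^{n-1}}{n!}\sum_{\mathbf a,\mathbf b\in\Z_{\geq0}^n}(-1)^{|\mathbf a|}\,
\frac{\pa^nf}{\pa u_{b_1}\cdots\pa u_{b_n}}\;
P_{a_1+b_1+1,\dots,a_n+b_n+1}(\pa_x)\,\frac{\pa^ng}{\pa u_{a_1}\cdots\pa u_{a_n}}.
\end{equation}
It is extended bilinearly to series in $\epsilon$ and $\mu$, and it vanishes when $f$ or $g$ is independent of $\uu$.

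For $k\geq-1$, the density $g_k:=g_k^{\sf ILW}$ is the one attached in~\cite{BR} to the total Chern class $1+\mu\lambda_1+\mu^2\lambda_2+\cdots$ of the Hodge bundle.
As in~\cite{IR}, we normalize by $\ii\hbar=1$ and $\varepsilon^2=\epsilon$, and we set $g_{-2}:=1$.
All we need to know about these densities is the following recursion, which is also the starting point of~\cite{IR}.

\begin{theorem}[{\cite[Theorem 3.5, Lemmas 3.7 and 4.2]{BR}}]\label{thm:BR}
Let $\D:=\epsilon\,\pa/\pa\epsilon+\mu\,\pa/\pa\mu$ and
\begin{equation}\label{eq:h}
h:=\frac{u_0^3}6-\frac{u_0}{24}+(\epsilon-\mu)\sum_{j\geq1}(\epsilon\mu)^{j-1}\frac{|B_{2j}|}{2\,(2j)!}\,u_0u_{2j}.
\end{equation}
The densities $g_k\in\Q[\uu][\![\epsilon,\mu]\!]$ satisfy $g_{-1}=u_0$ and
\begin{equation}\label{eq:rec}
(k+2+\D)\,\pa_xg_{k+1}=[g_k,\overline h],\qquad \frac{\pa g_{k+1}}{\pa u_0}=g_k\qquad(k\geq-1).
\end{equation}
\end{theorem}

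In~\cite{BR}, the first relation is written with an operator that multiplies the part of $g_{k+1}$ of genus $\gamma$ and degree $n$ in $\uu$ by $2\gamma+n-1$.
This operator equals $k+2+\D$, because the Double Ramification cycle has dimension $2\gamma-2+n$, so that $\epsilon^i\mu^j$ occurs only when $2\gamma-2+n=k+1+i+j$.

\subsection{Proof of Theorem~\ref{thm:comm}}

We first write the commutator as a residue.
In the formulas below, the coefficient of each monomial in the $s_a$ and $t_b$ is a Laurent series in $z$ with finitely many negative powers, and $\Res$ extracts its coefficient of $z^{-1}$.

\begin{lemma}\label{lem:res}
We have
\begin{equation}\label{eq:res}
\bigl[E(t),\overline{E(s)}\bigr]=-\Res_{z=0}\ \exp\bigl(-\kappa_{s,t}(z)\bigr)\,E(\e^{z\xi}s+t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mathbf m\in\Z_{\geq0}^n$, and put $\boldsymbol\ell:=(m_1+1,\dots,m_n+1)$ and
\[
\Pi(z):=\kappa^{(m_1)}(z)\cdots\kappa^{(m_n)}(z),\qquad R(y):=\Res_{z=0}\ \e^{yz}\,\Pi(z)\ \in\Q[y].
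\]
We claim that $P_{\boldsymbol\ell}=(-1)^{|\mathbf m|}R$.
In the variable $\zeta=\e^{-\ii z}$ we have $\kappa=-\zeta/(1-\zeta)^2=-\sum_{r\geq1}r\zeta^r$ and $\pa_z=-\ii\zeta\pa_\zeta$.
So $\Pi$ is a rational function of $\zeta$ whose only pole on the Riemann sphere is $\zeta=1$, and its Taylor series at $\zeta=0$ is $(-1)^n(-\ii)^{|\mathbf m|}\sum_{y\geq1}\wt P_{\boldsymbol\ell}(y)\,\zeta^y$.
For every integer $y\geq1$, the residue theorem gives
\[
(-1)^n(-\ii)^{|\mathbf m|}\,\wt P_{\boldsymbol\ell}(y)=\Res_{\zeta=0}\frac{\Pi\,\dd\zeta}{\zeta^{y+1}}=-\Res_{\zeta=1}\frac{\Pi\,\dd\zeta}{\zeta^{y+1}}=\ii\,R(\ii y).
\]
Comparing coefficients of $y^j$, and using $|\boldsymbol\ell|=|\mathbf m|+n$, we find
\[
(-1)^{|\mathbf m|}\,[y^j]R=\ii^{\,|\boldsymbol\ell|+n-1-j}\,[y^j]\wt P_{\boldsymbol\ell}.
\]
Both polynomials have real coefficients, so both sides vanish when the exponent of $\ii$ is odd. This proves the claim.

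Now take $f=E(t)$ and $g=E(s)$ in~\eqref{eq:comm}, and apply the claim with $\mathbf m=\mathbf a+\mathbf b$ and $y=\pa_x$.
By~\eqref{eq:rules}, the $n$th summand becomes
\[
\frac{(-1)^{n-1}}{n!}\Res_{z=0}\ \Bigl(\sum_{a,b}(-1)^b\,s_a\,t_b\,\kappa^{(a+b)}(z)\Bigr)^{n}E(t)\,\e^{z\pa_x}E(s)
=-\Res_{z=0}\ \frac{(-\kappa_{s,t}(z))^n}{n!}\,E(\e^{z\xi}s+t).
\]
For $n=0$ the last expression is zero, as there is no pole. Summing over $n\geq0$ gives~\eqref{eq:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Apply $\B^{-1}$ to~\eqref{eq:res} by means of~\eqref{eq:shift}, and multiply by $\exp\bigl(-\frac12\langle s,s\rangle-\frac12\langle t,t\rangle\bigr)$. By~\eqref{eq:BE}, the result is
\begin{equation}\label{eq:key}
\B^{-1}\bigl[\B E(t),\overline{\B E(s)}\bigr]=-\Res_{z=0}\ \exp\bigl(-(\kappa-\beta)_{s,t}(z)\bigr)\,E(\e^{z\xi}s+t).
\end{equation}
But $\kappa-\beta=z^{-2}$, so the expression under the residue is
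\[
\exp\biggl(-\sum_{a,b}(-1)^a\,(a+b+1)!\,\frac{s_at_b}{z^{a+b+2}}+\sum_{a,m}s_au_{a+m}\frac{z^m}{m!}+\sum_bt_bu_b\biggr).
\]
Give $s_a$ and $t_a$ the weight $-a-1$, and give $z$ the weight $-1$.
Then this expression has weight $0$, so its coefficient of $z^{-1}$ has weight $-1$.
Comparing coefficients in~\eqref{eq:key} proves the theorem for monomials $f$ and $g$, and hence in general.
\end{proof}

\begin{remark}\label{rem:reduced}
Replacing $\kappa$ by $z^{-2}$ in the proof of Lemma~\ref{lem:res} shows that $\B^{-1}[\B f,\overline{\B g}]$ is given by~\eqref{eq:comm} with each $P_{\boldsymbol\ell}(y)$ replaced by its leading term $\ell_1!\cdots\ell_n!\,y^{|\boldsymbol\ell|+n-1}/(|\boldsymbol\ell|+n-1)!$.
This is the bracket of \cite[Theorem~1.1]{Wang}, up to normalization.
Taking $g=\B^{-1}h$ recovers the simplified recursion of \cite[Lemma~3.5]{IR}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

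The case $k=-2$ is trivial. For $k\geq-1$ put $\wt g_k:=\B^{-1}g_k$.
Write $A_w:=\Q[\uu,\epsilon][\![\mu]\!]_w$, and let $C:=\Q[\![\epsilon,\mu]\!]$ be the ring of constants.

By~\eqref{eq:B}, we have $\B^{-1}u_0^3=u_0^3+\frac14u_0$ and $\B^{-1}u_0=u_0$, while $\B^{-1}(u_0u_{2j})$ differs from $u_0u_{2j}$ by a constant.
So $\B^{-1}$ removes the term $-u_0/24$ from~\eqref{eq:h} and otherwise only adds a constant. The remaining terms have weight $3$, and thus
\[
\wt h:=\B^{-1}h\in A_3+C.
\]

We show by induction that $\wt g_k\in A_{k+2}+C$. This holds for $\wt g_{-1}=u_0$.
The operator $\B$ commutes with $\D$, and with $\pa_x$ by Lemma~\ref{lem:shift}.
If $\wt g_k\in A_{k+2}+C$, then~\eqref{eq:rec} and Theorem~\ref{thm:comm} give
\[
(k+2+\D)\,\pa_x\wt g_{k+1}=\B^{-1}\Bigl[\B\wt g_k,\overline{\B\wt h}\Bigr]\ \in\ A_{k+4},
\]
since constants do not contribute to the commutator.
The operator $k+2+\D$ multiplies $\epsilon^i\mu^j$ by the positive integer $k+2+i+j$.
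The operator $\pa_x$ raises the weight by one, and its kernel on $\Q[\uu]$ is $\Q$.
Hence $\wt g_{k+1}\in A_{k+3}+C$, which completes the induction.

Since $\B$ commutes with $\pa/\pa u_0$, the second relation in~\eqref{eq:rec} disposes of the constants:
\[
\wt g_k=\frac{\pa\wt g_{k+1}}{\pa u_0}\in A_{k+2}.
\]
Applying Theorem~\ref{thm:trace}(iii) to the coefficient of each $\epsilon^i\mu^j$, we obtain
\[
\tq{\Op(g_k)}=\tq{\Op(\B\wt g_k)}\in\wt M[c,\epsilon][\![\mu]\!]_{k+2}.
\]
Setting $\mu=0$ gives the statement for the KdV hierarchy. \qed

\appendix

\section{Table of the first KdV densities and their traces}\label{app}

The middle column is computed with the bracket of Remark~\ref{rem:reduced}, and the last column is read off from~\eqref{eq:traceB}.
The traces agree with those tabulated in~\cite{IR}.
\[
\def\arraystretch{1.5}
\begin{array}{r||l|l}
k & \B^{-1}g_k^{\sf KdV} & \tq{\Op(g_k^{\sf KdV})}\\\hline\hline
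-1 & u_0 & c\\\hline
0 & \frac12u_0^2+\frac{\epsilon}{24}u_2 & \frac12c^2+\G_2\\\hline
1 & \frac16u_0^3-\frac1{24}u_2+\frac{\epsilon}{24}u_0u_2+\frac{\epsilon^2}{1152}u_4 & \frac16c^3+c\,\G_2-\frac{\epsilon}{12}\G_4
\end{array}
\]

\end{document}
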